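\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{An asymptotically sharp distance theorem\\
for an arbitrary norm in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mironov and Musin proved that a finite Kronecker sequence on a
two-dimensional torus has at most five distinct nearest-neighbour
distances, whatever the norm. In dimension $d$, the bound $2^d+1$ is known
for the maximum norm and for inner-product norms. We prove that for every
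$d\geq2$ and every norm on $\R^d$ there are at most $2^{d+1}-d-1$ distances.
The case $d=2$ is the five distance theorem. We also construct norms with
$2^{d+1}-O(1.89^d)$ distances, so our bound is asymptotically sharp. The
construction shows that the bound $2^d+1$ fails for general norms in every
dimension $d\geq3$; in particular, ten distances can occur in dimension
three. Finally, we show that the bound $2^d+1$ for the maximum norm is
attained in every dimension, which solves a problem of Haynes and Ramirez.
The upper bound combines a parity argument with a greedy choice of norming
functionals. The examples are perturbations of the vertex set of a cube.
\end{abstract}

\section{Introduction}

Let $L\subset\R^d$ be a lattice, always assumed to have full rank, and let
$\alpha\in\R^d$. The points $\alpha+L,2\alpha+L,\ldots$ of the torus
$\R^d/L$ form a \emph{Kronecker sequence}. For $d=1$, the three gap theorem
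says that the arcs between its first $N$ points have no more than three
lengths.

When $d\geq2$ there is no cyclic order, and one measures instead how far
each point is from its nearest neighbour. We use the convention of Haynes
and Marklof~\cite{HM}. Given a norm $\|\cdot\|$ on $\R^d$, put
\[
 \delta_{n,N}^{\|\cdot\|}
 =\min\bigl\{\|(m-n)\alpha+\ell\|:\ 1\leq m\leq N,\ \ell\in L,\
 (m-n)\alpha+\ell\neq0\bigr\}
\]
and
\[
 g_N^{\|\cdot\|}(\alpha,L)
 =\#\bigl\{\delta_{n,N}^{\|\cdot\|}:1\leq n\leq N\bigr\}.
\]
Let $G(d)$ be the largest value of $g_N^{\|\cdot\|}(\alpha,L)$ over all
norms on $\R^d$ and all $L$, $\alpha$ and $N$.

For the Euclidean norm, Biringer and Schmidt~\cite{BS} obtained the bound
$3^d+1$, and Haynes and Marklof~\cite{HM} showed that the optimal bound in
the plane is five. Shulga~\cite{Shulga} proved the bound $2^d+1$ for all
inner-product norms; see also~\cite{Shatunov}. For $d=3$ this is the nine
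distance theorem, which is sharp by an example of
Dettmann~\cite{Dettmann}. For the maximum norm, Haynes and
Ramirez~\cite{HR} proved the same bound $2^d+1$, extending a planar result
of Chevallier~\cite{Chevallier}. They showed that it is attained for
$d=2,3$, suggested that it is too large for $d\geq4$, and asked for the
optimal value. For this norm Dettmann~\cite{Dettmann} obtained
$2^{d-1}+1$ distances in general and $15$ distances for $d=4$.

For an arbitrary norm, Mironov and Musin~\cite{MM} proved that $G(2)=5$.
In higher dimensions, Shutov~\cite{Shutov} and Zorin~\cite{Zorin} gave
bounds in terms of contact and packing numbers of the unit ball.
Lagarias~\cite{Lagarias} proved that the best-approximation denominators
for any norm satisfy $q_{n+2^{d+1}}\geq2q_{n+1}+q_n$, and Chevallier's
correspondence between denominators and distances~\cite{Chevallier} turns
this into $G(d)\leq2^{d+1}$. The norm-independent steps of Shulga's proof
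lower this to $2^{d+1}-1$. These results leave a factor of about two
between the lower and upper bounds for $G(d)$ at best, and they leave open
whether $2^d+1$ is a bound for all norms.

Our first result extends the theorem of Mironov and Musin to every
dimension.

\begin{theorem}\label{thm:main}
Let $d\geq2$. For every norm $\|\cdot\|$ on $\R^d$, every lattice
$L\subset\R^d$, every $\alpha\in\R^d$ and every $N\in\mathbb N$,
\[
 g_N^{\|\cdot\|}(\alpha,L)\leq2^{d+1}-d-1.
\]
\end{theorem}

The leading term is optimal. For $d\geq3$ put
\begin{equation}\label{eq:H}
 k=\Bigl\lfloor\frac{d+1}3\Bigr\rfloor+1,\qquad
 c=\Bigl\lfloor\frac{d+1}2\Bigr\rfloor+1,\qquad
 H(d)=1-(2k-c)+\sum_{j=k}^{2k-1}\binom{d+1}{j}.
\end{equation}

\begin{theorem}\label{thm:sharpness}
For every $d\geq3$ there is a norm $\|\cdot\|$ on $\R^d$ such that, for
every lattice $L\subset\R^d$, some $\alpha$ and $N$ satisfy
\[
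 g_N^{\|\cdot\|}(\alpha,L)\geq H(d).
\]
Moreover, $H(d)>2^d+1$ for all $d\geq3$, and $H(d)=2^{d+1}-O(1.89^d)$.
\end{theorem}

Together, the two theorems give
\[
 G(d)=(1+o(1))\,2^{d+1}\qquad(d\to\infty).
\]
They also show that the plane is the last dimension in which $2^d+1$ is a
bound for all norms. In particular, the nine distance theorem does not
extend to arbitrary norms. Some values are listed below.
\[
\begin{array}{c|rrrrrr}
 d&3&4&5&6&7&10\\ \hline
 2^d+1&9&17&33&65&129&1025\\
 H(d)&10&20&40&90&182&1583\\
 2^{d+1}-d-1&12&27&58&121&248&2037
\end{array}
\]
We do not determine $G(d)$ exactly for any $d\geq3$; in the first open case
our results give $10\leq G(3)\leq12$. For the maximum norm we do obtain the
exact answer: the bound of Haynes and Ramirez is always attained.

\begin{theorem}\label{thm:max}
For every $d\geq1$ and every lattice $L\subset\R^d$, there exist $\alpha$
and $N$ such that
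\[
 g_N^{\ell_\infty}(\alpha,L)=2^d+1.
\]
\end{theorem}

In the proof of Theorem~\ref{thm:main}, all distances but the largest are
represented by points of a lattice $\Lambda$ of rank $d+1$. As
in~\cite{Lagarias,Shulga}, these points lie in distinct classes modulo
$2\Lambda$. We construct linear functionals whose signs distinguish the
points, as the signs of the coordinates do for the maximum
norm~\cite{HR}, and we show that each functional uses up one further
class. Thus either there are few sign patterns or few classes remain. The
construction is modelled on the classical parity bound for the number of
facets of a maximal lattice-free convex set; see~\cite{Doignon,Lovasz}. It
needs neither angular measures nor strict convexity, and so it also gives a
short proof of the planar theorem.

For Theorems~\ref{thm:sharpness} and~\ref{thm:max} we perturb a
configuration in which many distances coincide, a strategy used
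in~\cite{Dettmann,MM}. In Theorem~\ref{thm:sharpness} the configuration is
the projection of $\{0,1\}^{d+1}$ along the main diagonal. We tilt the
projection and adjust the norm so that almost every vertex of the cube
contributes its own distance.

\section{Minimal points and auxiliary lemmas}\label{sec:aux}

Given $\alpha$ and $L$, consider the lattice
\[
 \Lambda=\Lambda(\alpha,L)
 =\{(u,u\alpha+\ell):u\in\Z,\ \ell\in L\}\subset\R\times\R^d .
\]
For an integer $j\geq0$ put
\[
 D_j=\min\{\|v\|:(u,v)\in\Lambda,\ |u|\leq j,\ v\neq0\}.
\]
The minimum exists because $\Lambda$ is discrete, and
$D_0\geq D_1\geq\cdots>0$. We begin with a form of Chevallier's
correspondence~\cite{Chevallier}; see also~\cite[Section~5]{Shulga}.

\begin{lemma}\label{lem:count}
One has
$g_N^{\|\cdot\|}(\alpha,L)=1+\#\{j\in\Z: N/2<j<N,\ D_j<D_{j-1}\}$.
\end{lemma}

\begin{proof}
Since $\Lambda=-\Lambda$, we have
$\delta_{n,N}^{\|\cdot\|}=D_{\max\{n-1,N-n\}}$. For $1\leq n\leq N$ the
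subscript takes exactly the values $\lfloor N/2\rfloor,\ldots,N-1$. The
formula follows from the monotonicity of $D_j$.
\end{proof}

The rest of this section is needed only for the lower bounds. Let
\[
 (q,\pi):\R^{d+1}\to\R\times\R^d
\]
be a linear isomorphism, and fix a norm on $\R^d$. Call $x\in\Z^{d+1}$ a
\emph{minimal point} if $q(x)>0$, $\pi(x)\neq0$, and the only solutions
$x'\in\Z^{d+1}$ of
\begin{equation}\label{eq:minimal}
 |q(x')|\leq q(x),\qquad\|\pi(x')\|\leq\|\pi(x)\|
\end{equation}
are $0$ and $\pm x$. Distinct minimal points have distinct values of $q$.
A minimal point stays minimal under a small change of $(q,\pi)$. Indeed,
the solutions of~\eqref{eq:minimal} stay in a fixed bounded set, and each of
the finitely many other integer points of that set violates one of the
inequalities strictly.

The next lemma converts minimal points into distances on any prescribed
torus. Haynes and Marklof~\cite{HM} make such a transfer by homogeneous
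dynamics. We use instead an elementary device that goes back to
Davenport~\cite{Davenport}.

\begin{lemma}[Transfer lemma]\label{lem:transfer}
Suppose that, for some $T>0$, there are $m$ minimal points $x$ with
$T<q(x)<2T$. Then for every lattice $L\subset\R^d$ there exist $\alpha$ and
$N$ with $g_N^{\|\cdot\|}(\alpha,L)\geq m+1$.
\end{lemma}

\begin{proof}
Let $\ell_1,\ldots,\ell_d$ be a basis of $L$. Let $a_0,a_1,\ldots,a_d$ be
the basis of $\R^{d+1}$ that $(q,\pi)$ maps to
$(1,0),(0,\ell_1),\ldots,(0,\ell_d)$. This basis determines $(q,\pi)$, and
the hypothesis survives a small change of it. We may therefore assume that
the $a_i$ are rational. Choose a basis $b_1,\ldots,b_{d+1}$ of $\Z^{d+1}$
such that $b_1,\ldots,b_i$ and $a_1,\ldots,a_i$ span the same subspace for
each $1\leq i\leq d$.

Let $t$ be a large positive integer for which all $ta_i$ are integral, and
let $(q_t,\pi_t)$ be the isomorphism determined by the basis
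\[
 a_0,\quad a_1+b_2/t,\quad\ldots,\quad a_d+b_{d+1}/t .
\]
Then $(q_t,\pi_t)\to(q,\pi)$ as $t\to\infty$, so the $m$ points are still
minimal. The vectors
\[
 b_1,\quad ta_1+b_2,\quad\ldots,\quad ta_d+b_{d+1}
\]
form a basis of $\Z^{d+1}$, since their matrix in the basis $(b_i)$ is
triangular with unit diagonal. Hence the image of $\Z^{d+1}$ under
$(q_t,\pi_t)$ is generated by $\{0\}\times tL$ and the vector
\[
 (s,t\alpha):=\pm\bigl(q_t(b_1),\pi_t(b_1)\bigr).
\]
The image has full rank, so $s\neq0$, and we choose the sign so that $s>0$.
It follows that $(q_t/s,\pi_t/t)$ maps $\Z^{d+1}$ onto $\Lambda(\alpha,L)$.

By minimality, our $m$ points give $m$ distinct integers $j=q_t(x)/s$ with
$D_j<D_{j-1}$. Since $q(b_1)=0$, we have $s\to0$ as $t\to\infty$. Thus, for
large $t$, all these integers satisfy $T/s<j<2T/s-1$. Apply
Lemma~\ref{lem:count} with $N=\lfloor2T/s\rfloor$.
\end{proof}

To verify minimality after a perturbation, we use the following
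observation.

\begin{lemma}\label{lem:gap}
Let $q$ be a linear form on $\R^{d+1}$ and let $T>0$. Let $r_\eps$,
$\eps\geq0$, be seminorms such that $|q|+r_0$ is a norm and
$r_\eps\to r_0$ uniformly on bounded sets as $\eps\to0$. Then there is
$\gamma>0$ such that, for all small $\eps$, the function $|q|+r_\eps$ is a
norm and
\[
 x\in\Z^{d+1},\quad|q(x)|\leq2T,\quad r_\eps(x)\leq1+\gamma
 \quad\Longrightarrow\quad r_0(x)\leq1.
\]
\end{lemma}

\begin{proof}
By homogeneity, $|r_\eps-r_0|\leq\eta\,(|q|+r_0)$, where
$\eta=\eta(\eps)\to0$. This gives the first assertion. By discreteness,
there is $\gamma>0$ such that every integer point with $|q(x)|\leq2T$ and
$r_0(x)>1$ has $r_0(x)\geq1+2\gamma$. For such a point,
$r_\eps(x)\geq(1-\eta)(1+2\gamma)-2\eta T$, which exceeds $1+\gamma$ when
$\eps$ is small.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

The proof has two steps. We first construct a family of norming functionals
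and bound its size by counting classes modulo $2\Lambda$. We then count the
sign patterns of these functionals.

\subsection{Counting parity classes}

Put $m=g_N^{\|\cdot\|}(\alpha,L)-1$, and rescale the norm so that
$D_{\lfloor N/2\rfloor}=1$. For $x=(u,v)\in\Lambda$ we write
\[
 u(x)=u,\qquad\|x\|=\|v\|,\qquad|x|_2=|v|_2,\qquad\varphi(x)=\varphi(v),
\]
where $|\cdot|_2$ is the Euclidean norm and $\varphi$ is any linear
functional on $\R^d$.

Suppose that $\Lambda$ contains a point $(u_0,0)$ with $0<u_0\leq N/2$.
Subtracting its multiples moves any point of $\Lambda$ into the slab
$|u|\leq N/2$ without changing $v$. Then $D_j=1$ for all
$j\geq\lfloor N/2\rfloor$, and $m=0$. We may thus assume that there is no
such point. Setting
\[
 Z=\{z\in\Lambda\setminus\{0\}:|u(z)|\leq N/2\},
\]
we then have
\begin{equation}\label{eq:Z}
 \|z\|\geq1\qquad(z\in Z).
\end{equation}
For each $j$ counted in Lemma~\ref{lem:count}, choose $(j,v)\in\Lambda$
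with $\|v\|=D_j$. This gives a set $W\subset\Lambda$ of $m$ points such that
\begin{equation}\label{eq:W}
 N/2<u(w)<N,\qquad\|w\|<1\qquad(w\in W).
\end{equation}

Call a point of a subset of $Z$ \emph{shortest} if it minimises
$\|\cdot\|$ on that subset and, among all such points, minimises
$|\cdot|_2$. Every nonempty subset has a shortest point, because $Z$ has
only finitely many points of bounded norm.

Starting from $Z_0=Z$, define symmetric sets
$Z_0\supset Z_1\supset\cdots$ as follows. If $Z_{j-1}$ is empty, stop.
Otherwise let $y_j$ be a shortest point of $Z_{j-1}$, with its sign chosen
so that $u(y_j)\geq0$. Choose a functional $\varphi_j$ of dual norm one with
$\varphi_j(y_j)=\|y_j\|$, and put
\[
 Z_j=\{z\in Z_{j-1}:|\varphi_j(z)|<\|y_j\|\}.
\]
Since $\pm y_j\notin Z_j$, we have $y_i\neq\pm y_j$ for $i\neq j$. Also,
\begin{equation}\label{eq:increasing}
 1\leq\|y_1\|\leq\|y_2\|\leq\cdots.
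\end{equation}

\begin{lemma}[Parity lemma]\label{lem:parity}
The origin, the points of $W$ and the points $y_1,y_2,\ldots$ are pairwise
incongruent modulo $2\Lambda$.
\end{lemma}

\begin{proof}
Suppose that $w\in W$ is congruent to a different point
$w'\in W\cup\{0\}$. By~\eqref{eq:W}, the point $(w-w')/2$ lies in $Z$ and
has norm less than one. This contradicts~\eqref{eq:Z}.

Now suppose that $y_j$ is congruent to some
$x\in\{0\}\cup W\cup\{y_1,\ldots,y_{j-1}\}$, and put $z=(x-y_j)/2$. Then
$z\in Z$. This is clear if $x=0$ or $x=y_i$. If $x\in W$, it follows from
$0<u(x)-u(y_j)<N$.

We claim that $z\in Z_{j-1}$. Let $1\leq l<j$. Since $y_j\in Z_l$, we have
$|\varphi_l(y_j)|<\|y_l\|$. We also have
\[
 |\varphi_l(x)|\leq\|y_l\|.
\]
Indeed, if $x=y_i$ with $i>l$, then $x\in Z_l$. In every other case
$\|x\|\leq\|y_l\|$ by~\eqref{eq:W} and~\eqref{eq:increasing}. Hence
$|\varphi_l(z)|<\|y_l\|$, which proves the claim.

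The choice of $y_j$ now gives
\[
 \|y_j\|\leq\|z\|\leq\tfrac12\bigl(\|x\|+\|y_j\|\bigr).
\]
By~\eqref{eq:W} and~\eqref{eq:increasing}, this forces $x=y_i$ for some
$i<j$, and $\|y_i\|=\|y_j\|=\|z\|$. Since $y_j\in Z_{i-1}$, the choice of
$y_i$ gives $|y_i|_2\leq|y_j|_2$. The point $z'=(y_i+y_j)/2$ also lies in
$Z$, so $|z'|_2>0$ by~\eqref{eq:Z}. The parallelogram law yields
\[
 |z|_2^2=\tfrac12\bigl(|y_i|_2^2+|y_j|_2^2\bigr)-|z'|_2^2<|y_j|_2^2 .
\]
Thus $y_j$ is not a shortest point of $Z_{j-1}$, a contradiction.
\end{proof}

The group $\Lambda/2\Lambda$ has $2^{d+1}$ elements. The construction
therefore stops after some number $f$ of steps, with $Z_f=\varnothing$ and
\begin{equation}\label{eq:classes}
 1+m+f\leq2^{d+1}.
\end{equation}

\subsection{Counting sign patterns}

It remains to show that $f$ cannot be small when $m$ is large.

\begin{lemma}\label{lem:signs}
One has $m\leq2^f$.
\end{lemma}

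\begin{proof}
Let $w,w'\in W$ be distinct. By~\eqref{eq:W}, $w-w'\in Z$. Since $Z_f$ is
empty, there is $j\leq f$ with
\[
 |\varphi_j(w)-\varphi_j(w')|\geq\|y_j\|\geq1.
\]
Both $\varphi_j(w)$ and $\varphi_j(w')$ lie in $(-1,1)$, so one is positive
and the other is negative. Hence $w\mapsto\{j:\varphi_j(w)>0\}$ is an
injection from $W$ into the set of subsets of $\{1,\ldots,f\}$.
\end{proof}

If $f\geq d+1$, then~\eqref{eq:classes} gives $m+1\leq2^{d+1}-d-1$. If
$f\leq d$, then Lemma~\ref{lem:signs} gives $m+1\leq2^d+1$. This is at most
$2^{d+1}-d-1$, because $2^d\geq d+2$ for $d\geq2$. Theorem~\ref{thm:main} is
proved.

\section{Proof of Theorem~\ref{thm:sharpness}}

In this section $n=d+1\geq4$. The integers $k$ and $c$ of~\eqref{eq:H}
satisfy
\[
 k\leq c\leq2k-1\leq n-1 .
\]
The letters $A$ and $B$ denote nonempty proper subsets of
$\{1,\ldots,n\}$. We write $\bar A$ for the complement of $A$, $e_A$ for its
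indicator vector, and $\one=(1,\ldots,1)$. We shall construct a norm for
which all but $2k-c$ of the vectors $e_A$ with $k\leq|A|\leq2k-1$ are
minimal points. These layers of the cube are familiar from Kleitman's
problem on families containing no two disjoint sets together with their
union~\cite{Kleitman}.

\subsection{Construction of the norm}

Put
\[
 q(x)=\sum_{i=1}^n\bigl(1+2^{i-n-1}\bigr)x_i,
 \qquad\theta(A)=\frac{q(e_A)}{q(\one)} .
\]
Then $|A|<q(e_A)<|A|+1$, and the numbers $\theta(A)\in(0,1)$ are pairwise
distinct. Call $A$ \emph{light} if $\theta(A)<\theta(\bar A)$. Exactly one
of $A$ and $\bar A$ is light. A light set has $|A|\leq n/2$, and a light set
containing $n$ has $|A|<n/2$.

Call the sets $\{1,\ldots,j\}$ with $c\leq j\leq n-1$ \emph{exceptional}.
We shall tilt the diagonal in the direction $h\in\Z^n$ given by
$h_i=\max\{0,i-c\}$, so that
\[
 0=h_1=\cdots=h_c<h_{c+1}<\cdots<h_n .
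\]
By an \emph{average over $A$} we mean a linear form
$x\mapsto\sum_{i\in A}\lambda_ix_i$ with all $\lambda_i>0$ and
$\sum_{i\in A}\lambda_i=1$.

\begin{lemma}\label{lem:averages}
For every light set $A$ there are an average $\mu_A$ over $A$ and an
average $\nu_A$ over $\bar A$ such that
\begin{equation}\label{eq:averages}
 \nu_A(h)-\mu_A(h)\leq\theta(\bar A)-\theta(A),
\end{equation}
with equality if $\bar A$ is not exceptional.
\end{lemma}

\begin{proof}
The right-hand side lies in $(0,1)$. If $\bar A$ is exceptional, the
left-hand side is negative for any choice of averages.

Suppose that $\bar A$ is not exceptional. As the averages vary, the
left-hand side takes every value strictly between the integers
\[
 \tau_-=\min_{i\in\bar A}h_i-\max_{i\in A}h_i
 \qquad\text{and}\qquad
 \tau_+=\max_{i\in\bar A}h_i-\min_{i\in A}h_i .
\]
It suffices to show that $\tau_-\leq0$ and $\tau_+\geq1$. Since
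$|A|\leq n/2<c$, the set $\bar A$ meets $\{1,\ldots,c\}$, and so
$\tau_-\leq0$. Suppose that $\tau_+\leq0$, that is, $h_i\leq h_{i'}$ for all
$i\in\bar A$ and $i'\in A$. Then $n\in A$, so $|A|<n/2$ and
$j:=|\bar A|\geq c$. Since $h_j<h_{j+1}$, this forces
$\bar A=\{1,\ldots,j\}$, which is exceptional. Hence $\tau_+\geq1$.
\end{proof}

Fix these averages. For $\eps\geq0$ define
\[
 \psi_{A,\eps}(x)=\bigl(1-\eps\theta(A)\bigr)
 \left(\mu_A(x)-\frac{1+\eps\mu_A(h)}{1+\eps\nu_A(h)}\,\nu_A(x)\right),
 \qquad
 r_\eps(x)=\max_{A\text{ light}}|\psi_{A,\eps}(x)| .
\]
Each $r_\eps$ is a seminorm vanishing at $\one+\eps h$, and $r_\eps\to r_0$
uniformly on bounded sets.

\begin{lemma}\label{lem:r0}
The seminorm $r_0$ vanishes exactly on $\R\one$. If $x\in\Z^n$ is nonzero,
$|q(x)|\leq2k$ and $r_0(x)\leq1$, then $x=\pm e_B$ for some $B$.
\end{lemma}

\begin{proof}
Let $x\notin\R\one$. Let $B$ be the set of indices at which $x_i$ takes its
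largest value $\xi$, and let $A$ be the light one of $B$ and $\bar B$. Then
$|\psi_{A,0}(x)|$ is an average of the positive numbers $\xi-x_i$ over
$\bar B$. Hence $r_0(x)>0$.

Now let $x$ be as in the second assertion. Since $2k\leq n<q(\one)$, it is
not a multiple of $\one$. The numbers $\xi-x_i$, $i\in\bar B$, are positive
integers with an average of at most one, so they all equal one. Thus
$x=e_B+(\xi-1)\one$. From $|q(x)|<q(\one)$ and $0<q(e_B)<q(\one)$ we get
$\xi\in\{0,1\}$. Hence $x=e_B$ or $x=-e_{\bar B}$.
\end{proof}

\begin{lemma}\label{lem:expansion}
For every $B$, as $\eps\to0$,
\[
 r_\eps(e_B)=1-\eps\theta^*(B)+O(\eps^2),
\]
where $\theta^*(B)\leq\theta(B)$, with equality if $B$ is not exceptional.
\end{lemma}

\begin{proof}
The numbers $\mu_A(e_B)$ and $\nu_A(e_B)$ lie in $[0,1]$. Since all weights
are positive, they differ by one exactly when $B=A$ or $B=\bar A$. Hence,
for small $\eps$, the maximum defining $r_\eps(e_B)$ is attained at the
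light set $A\in\{B,\bar B\}$. If $B=A$, its value is $1-\eps\theta(B)$. If
$B=\bar A$, its value is
\[
 \bigl(1-\eps\theta(A)\bigr)\frac{1+\eps\mu_A(h)}{1+\eps\nu_A(h)}
 =1-\eps\bigl(\theta(A)+\nu_A(h)-\mu_A(h)\bigr)+O(\eps^2),
\]
and Lemma~\ref{lem:averages} applies.
\end{proof}

By Lemma~\ref{lem:r0}, $|q|+r_0$ is a norm. Fix $\eps>0$ so small that the
conclusions of Lemma~\ref{lem:gap} hold with $T=k$ and that, for every
non-exceptional $A$,
\begin{equation}\label{eq:order}
 0<r_\eps(e_A)<1,\qquad
 r_\eps(e_A)<r_\eps(e_B)\quad\text{whenever }\theta(B)<\theta(A).
\end{equation}
This is possible by Lemma~\ref{lem:expansion}. Since $|q|+r_\eps$ is a
norm, the kernel of $r_\eps$ is exactly the line $\R(\one+\eps h)$. Choose
a linear surjection $\pi:\R^n\to\R^d$ with this kernel. Then $(q,\pi)$ is an
isomorphism, and
\[
 \|\pi(x)\|=r_\eps(x)
\]
defines a norm on $\R^d$.

\subsection{Counting the distances}

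Let $A$ be non-exceptional with $k\leq|A|\leq2k-1$, so that
$k<q(e_A)<2k$. We claim that $e_A$ is a minimal point. Suppose that a
nonzero $x\in\Z^n$ satisfies $|q(x)|\leq q(e_A)$ and
$r_\eps(x)\leq r_\eps(e_A)$. Lemma~\ref{lem:gap} gives $r_0(x)\leq1$. By
Lemma~\ref{lem:r0}, $x=\pm e_B$ for some $B$ with
$\theta(B)\leq\theta(A)$. Now~\eqref{eq:order} forces $B=A$, which proves
the claim.

Exactly $2k-c$ exceptional sets have size between $k$ and $2k-1$. We have
therefore found $H(d)-1$ minimal points with $k<q(x)<2k$, and
Lemma~\ref{lem:transfer} gives the first assertion of
Theorem~\ref{thm:sharpness}.

It remains to estimate $H(d)$. Write
$\Sigma_n=\sum_{j=k}^{2k-1}\binom nj$, where $k=\lfloor n/3\rfloor+1$. Since
$k-1\leq n/3$ and $n-2k<n/3$,
\[
 0\leq2^n-\Sigma_n\leq2\sum_{j\leq n/3}\binom nj
 \leq2\sum_{j=0}^n\binom nj2^{n/3-j}
 =2\Bigl(\frac3{2^{2/3}}\Bigr)^n .
\]
As $3/2^{2/3}<1.89$ and $0<2k-c\leq n/6+3/2$, we obtain
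$H(d)=2^{d+1}-O(1.89^d)$.

Next, Pascal's rule gives
\[
 \Sigma_{n+1}-2\Sigma_n=
 \begin{cases}
  \binom n{k-1}-\binom n{2k-1},&n=3k-3\text{ or }n=3k-2,\\[4pt]
  2\binom n{2k}-\binom nk+\binom n{2k+1},&n=3k-1.
 \end{cases}
\]
In the first case $\binom n{2k-1}$ equals $\binom n{k-2}$ or
$\binom n{k-1}$. In the second case $\binom nk=2\binom n{2k}$. So the
difference is nonnegative in both cases, and $\Sigma_4=10$ yields
\[
 \Sigma_n\geq10\cdot2^{n-4}=2^d+2^{n-3}.
\]
Finally, $2k-c<2^{n-3}$: for $n=4$ we have $2k-c=1$, and for $n\geq5$ we
have $n/6+3/2<2^{n-3}$. Hence $H(d)>2^d+1$, and
Theorem~\ref{thm:sharpness} is proved.

\begin{remark}
For $d=3$ we have $h=(0,0,0,1)$, and the only exceptional set is
$\{1,2,3\}$. The nine minimal points that produce ten distances correspond
to the six two-element subsets of $\{1,2,3,4\}$ and the three three-element
subsets containing $4$.
\end{remark}

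\section{Proof of Theorem~\ref{thm:max}}

Haynes and Ramirez~\cite[Theorem~1]{HR} proved that
$g_N^{\ell_\infty}(\alpha,L)\leq2^d+1$ for all $\alpha$, $N$ and unimodular
$L$. By scaling, this holds for every lattice. In view of
Lemma~\ref{lem:transfer}, it is enough to find $2^d$ minimal points with
$T<q(x)<2T$ for some $(q,\pi)$ and $T$.

Write the points of $\R^{d+1}$ as $(t,z)$ with $t\in\R$ and $z\in\R^d$. Let
$\one=(1,\ldots,1)\in\R^d$, $b(z)=\sum_{i=1}^d2^{i-1}z_i$ and
$T=2^d+\frac12$. Define
\[
 q(t,z)=(2^d+1)t+b(z),\qquad
 \pi_\eps(t,z)=t\one-2z+\eps\bigl(2^dt-b(z)\bigr)\one,
\]
and put $r_\eps(x)=\|\pi_\eps(x)\|_\infty$. The kernel of $\pi_0$ is spanned
by $\kappa=(2,\one)$, and $q(\kappa)=3\cdot2^d+1>2T$. Thus
Lemma~\ref{lem:gap} applies, and $(q,\pi_\eps)$ is an isomorphism for small
$\eps$.

For $z\in\{0,1\}^d$ put $x_z=(1,z)$. The values $q(x_z)$ are the integers
$2^d+1,\ldots,2^{d+1}$, all of which lie in $(T,2T)$. At an integer point
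$(t,z)$, every coordinate of $\pi_0(t,z)$ has the parity of $t$. Hence the
integer points with $r_0\leq1$ are the points $j\kappa$ and $x_z+j\kappa$,
where $j\in\Z$. Since $x_z-\kappa=-x_{\one-z}$, those with $|q|\leq2T$ are
$0$ and the points $\pm x_z$.

If $z\neq\one$, some coordinate of $\pi_0(x_z)$ equals $+1$, whereas all
coordinates of $\pi_0(x_\one)$ equal $-1$. For small $\eps>0$ we therefore
have
\[
 r_\eps(x_z)=
 \begin{cases}
  1+\eps\bigl(2^d-b(z)\bigr),&z\neq\one,\\
  1-\eps,&z=\one.
 \end{cases}
\]
These values tend to one as $\eps\to0$, and they decrease strictly as
$q(x_z)$ increases. By Lemma~\ref{lem:gap}, all $2^d$ points $x_z$ are
minimal for $(q,\pi_\eps)$ when $\eps$ is small. Theorem~\ref{thm:max} is
proved.

\begin{thebibliography}{99}

\bibitem{BS}
I.~Biringer and B.~Schmidt,
\emph{The three gap theorem and Riemannian geometry},
Geom. Dedicata \textbf{136} (2008), 175--190.

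\bibitem{Chevallier}
N.~Chevallier,
\emph{Distances dans la suite des multiples d'un point du tore \`a deux
dimensions}, Acta Arith. \textbf{74} (1996), 47--59.

\bibitem{Davenport}
H.~Davenport,
\emph{On a theorem of Furtw\"angler},
J. London Math. Soc. \textbf{30} (1955), 186--195.

\bibitem{Dettmann}
C.~P. Dettmann,
\emph{Kronecker sequences with many distances},
Exp. Math., doi:10.1080/10586458.2024.2340742.

\bibitem{Doignon}
J.-P. Doignon,
\emph{Convexity in cristallographical lattices},
J. Geom. \textbf{3} (1973), 71--85.

\bibitem{HM}
A.~Haynes and J.~Marklof,
\emph{A five distance theorem for Kronecker sequences},
Int. Math. Res. Not. (2022), no.~24, 19747--19789.

\bibitem{HR}
A.~Haynes and J.~J. Ramirez,
\emph{Higher-dimensional gap theorems for the maximum metric},
Int. J. Number Theory \textbf{17} (2021), 1665--1670.

\bibitem{Kleitman}
D.~J. Kleitman,
\emph{On families of subsets of a finite set containing no two disjoint
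sets and their union}, J. Combin. Theory \textbf{5} (1968), 235--237.

\bibitem{Lagarias}
J.~C. Lagarias,
\emph{Best simultaneous Diophantine approximations. I. Growth rates of best
approximation denominators},
Trans. Amer. Math. Soc. \textbf{272} (1982), 545--554.

\bibitem{Lovasz}
L.~Lov\'asz,
\emph{Geometry of numbers and integer programming},
in Mathematical Programming: Recent Developments and Applications,
Kluwer, 1989, 177--201.

\bibitem{MM}
N.~A. Mironov and O.~R. Musin,
\emph{The five distance theorem for an arbitrary norm},
arXiv:2608.12405 (2026).

\bibitem{Shatunov}
L.~M. Shatunov,
\emph{On the growth of denominators of simultaneous best Diophantine
approximations in a norm induced by an inner product},
arXiv:2609.02386 (2026).

\bibitem{Shulga}
N.~Shulga,
\emph{Nine-distance theorem and growth of best-approximation denominators},
arXiv:2608.01443 (2026).

\bibitem{Shutov}
A.~Shutov,
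\emph{Best Diophantine approximations and multidimensional three distance
theorem}, arXiv:2410.04257 (2024).

\bibitem{Zorin}
E.~Zorin,
\emph{Kronecker sequences beyond the torus: nearest-neighbour distances and
best returns}, arXiv:2609.13027 (2026).

\end{thebibliography}

\end{document}
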